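\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tmax}{\otimes_{max}}
\newcommand{\tmin}{\otimes_{min}}
\begin{document}

\centerline{\Large\bf Maximal Tensor Products of MF Algebras}
\smallskip
\centerline{\Large\bf and the Lifting Property}

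\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: } Hadwin and Shen proved that $C^*(F_n)\tmax\B$ is an MF algebra whenever $\B$ is. We show that $C^*(F_n)$ can be replaced by any MF algebra $\A$ such that the maps $\A\tmax\C\to\A\tmin\C$ annihilate no nonzero projection. For algebras with the local lifting property this condition is also necessary. It is not automatic for them: we construct a C$^*$-subalgebra of $C^*(F_2)$ with the lifting property whose maximal tensor product with another subalgebra of $C^*(F_2)$ contains a proper isometry. We also characterize the exact groups that can replace $F_n$, and prove that every MF group with the Haagerup property can.

\vspace{0.2cm} \noindent{\bf Keywords:} MF algebras, tensor products, lifting property, crossed products

\vspace{0.2cm} \noindent{\bf 2020 Mathematics Subject Classification:} Primary 46L06, Secondary 46L05, 22D55

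\section{Introduction}

MF algebras, defined by Blackadar and Kirchberg \cite{BK}, are the separable C$^*$-algebras that admit approximate matrix models in the operator norm. Separable quasidiagonal C$^*$-algebras are MF, and an MF algebra contains no proper isometry. An MF algebra that is not quasidiagonal has a BDF extension semigroup that is not a group, which is how Haagerup and Thorbj{\o}rnsen \cite{HT} treated $C_r^*(F_n)$.

Brown and Ozawa \cite[Proposition 7.4.5]{BO} showed that the maximal tensor square of $C^*(F_n)$ is quasidiagonal. Hadwin and Shen \cite[Theorem 3.1]{HS} proved that $C^*(F_n)\tmax\B$ is MF for every MF algebra $\B$. Shulman \cite{Sh2} recently gave another proof, and showed that $C^*(G)$ is MF for several classes of groups, including semidirect products of amenable groups by free groups. Some restriction on the first factor is needed. Moradi \cite{Mo} used a Kazhdan projection to find a residually finite dimensional algebra whose maximal tensor square contains a proper isometry. Ozawa \cite{Oz} found a similar phenomenon for the minimal tensor product.

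We ask which algebras can take the place of $C^*(F_n)$. Nuclear MF algebras can, by \cite[Proposition 3.1]{HS}. These algebras and $C^*(F_n)$ share Kirchberg's lifting property. Moreover, Roydor \cite{Ro} has shown that every nonnuclear unital separable algebra with this property is locally equivalent to $C^*(F_\infty)$ as an operator space. It is therefore natural to guess that the theorem of Hadwin and Shen holds for all MF algebras with the lifting property. We determine for which of them it holds, and show that the guess is wrong.

Say that $\A$ has \emph{property (NP)} if, for every unital C$^*$-algebra $\C$, the kernel of $\A\tmax\C\to\A\tmin\C$ contains no nonzero projection. Our results on general C$^*$-algebras are the following. The algebras $\A$ and $\B$ are unital and separable.

\vspace{0.2cm}
\noindent{\bf Theorem 3.1 \& Corollary 3.1: } If $\A$ is an MF algebra with property (NP), then $\A\tmax\B$ is MF for every MF algebra $\B$. An arbitrary $\A$ has property (NP) if and only if, for every $\B$, each C$^*$-subalgebra of $\A\tmax\B$ with MF image in $\A\tmin\B$ is itself MF.

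\vspace{0.2cm}
\noindent{\bf Theorem 3.2: } Suppose $\A$ is an MF algebra with the local lifting property. Then $\A\tmax\B$ is MF for every MF algebra $\B$ if and only if $\A$ has property (NP). Otherwise $\A\tmax\B$ contains a proper isometry for some $\B\subseteq C^*(F_2)$.

\vspace{0.2cm}
\noindent{\bf Theorem 3.3: } There are C$^*$-subalgebras $\A,\B$ of $C^*(F_2)$ such that $\A$ has the lifting property and $\A\tmax\B$ contains a proper isometry.

\vspace{0.2cm}
For a countable group $G$, property (NP) refers to the kernels of the maps $C^*(G)\tmax\C\to C_r^*(G)\tmin\C$.

\vspace{0.2cm}
\noindent{\bf Theorem 4.1: } Suppose $G$ is exact. Then $C^*(G)\tmax\B$ is MF for every MF algebra $\B$ if and only if $G$ is an MF group with property (NP).

\vspace{0.2cm}
\noindent{\bf Theorem 4.2: } Suppose $G/H$ has the Haagerup property for some amenable normal subgroup $H$, and $\B$ is MF. If $G$ is an MF group, then $C^*(G)\tmax\B$ is MF. If $C_r^*(G)$ is MF, then so is $C_r^*(G)\tmax\B$.

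\vspace{0.2cm}
\noindent{\bf Corollary 4.2: } Suppose $G$ is a lattice in a connected noncompact simple linear Lie group. Then $C^*(G)\tmax\B$ is MF for every MF algebra $\B$ if and only if $G$ does not have property (T).

\vspace{0.2cm}
Theorem 3.1 is in the spirit of Gabe's theorem \cite{Ga} that a separable exact C$^*$-algebra is AF embeddable if its primitive ideal space has no nonempty compact open subset. Our algebras need not be exact, and the proof is different. We do not know whether the local lifting property can be dropped from Theorem 3.2, or exactness from Theorem 4.1.

Section 2 fixes notation and collects background. Section 3 treats maximal tensor products of general C$^*$-algebras. Section 4 treats group C$^*$-algebras and crossed products.

\section{Notation and Preliminaries}

We write $\F=C^*(F_\infty)$, with canonical generators $u_1,u_2,\ldots$. It is a subalgebra of $C^*(F_2)$, which is residually finite dimensional \cite{Ch}. The compact operators are denoted by $\mathcal K$, and the Cuntz algebras by $\mathcal O_k$, with generating isometries $s_j$. Representations are nondegenerate.

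Standard facts about tensor products can be found in \cite{BO}. In particular, $\tmax$ preserves short exact sequences and inductive limits. Thus every projection in $\A\tmax\C$ is the image of a projection in $\A\tmax\C'$ for some separable $\C'\subseteq\C$.

\begin{definition}
A separable C$^*$-algebra is MF if it embeds into $\prod_k M_{n_k}(\mathbb C)/\sum_k M_{n_k}(\mathbb C)$ for some integers $n_k$. A countable group is MF if it embeds into the unitary group of an MF algebra \cite{CDE}.
\end{definition}

If the $\E_k$ are MF, then every separable subalgebra of $\prod\E_k/\sum\E_k$ is MF \cite[Corollary 3.4.3]{BK}. Hence sequential inductive limits of MF algebras are MF, and so are separable subalgebras of products of MF algebras.

\begin{lemma}
If $\A$ and $\B$ are unital MF algebras, then $\A\tmax\B\to\A\tmin\B$ factors through an MF algebra.
\end{lemma}
\begin{proof}
Embed $\B$ unitally into $\prod M_{n_j}(\mathbb C)/\sum M_{n_j}(\mathbb C)$, and let $\B_k$ be its preimage in $\prod_{j\ge k}M_{n_j}(\mathbb C)$. Then $\B=\varinjlim\B_k$, and $\A\tmin\B_k\subseteq\prod_j M_{n_j}(\A)$ is MF. The map factors through $\varinjlim(\A\tmin\B_k)$.
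\end{proof}

Shulman \cite{Sh1} proved that the MF property is invariant under homotopy equivalence, in analogy with Voiculescu's theorem on quasidiagonality \cite{Vo}. We use this in the following form.

\begin{lemma}
Suppose $\G$ is a separable C$^*$-algebra and $s\in\G$. Let $\I_s$ be the intersection of the kernels of all $*$-homomorphisms $\psi$ from $\G$ into MF algebras with $\|\psi(s)\|\le1$. Then $\G/\I_s$ is MF and $\mathrm{dist}(s,\I_s)\le1$. If $\phi_t:\G\to B(\Hs)$, $0\le t\le1$, is a point-norm continuous path of $*$-homomorphisms with $\|\phi_t(s)\|\le1$ and $\phi_0(\I_s)=0$, then $\phi_1(\I_s)=0$.
\end{lemma}
\begin{proof}
The first assertion holds because $\G/\I_s$ embeds into the product of the algebras $\psi(\G)$. Let $\E$ be the separable algebra generated by the ranges of the $\phi_t$. The mapping cylinder
$$\{(x+\I_s,f)\in\G/\I_s\oplus C([0,1],\E):\ f(0)=\phi_0(x)\}$$
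is homotopy equivalent to $\G/\I_s$, so it is MF. The homomorphism $x\mapsto(x+\I_s,(\phi_t(x))_t)$ sends $s$ to a contraction, and therefore vanishes on $\I_s$.
\end{proof}

A unital separable C$^*$-algebra has the \emph{lifting property} (LP) if every unital completely positive (u.c.p.) map from it into a quotient C$^*$-algebra has a u.c.p.\ lift. It has the \emph{local lifting property} (LLP) if such lifts exist on finite dimensional operator systems. The following facts are due to Kirchberg \cite{Ki} and Arveson \cite{Ar}; see also \cite[Chapter 13 and Appendix C]{BO}.

\begin{lemma}
If $\A$ has the LLP, then $\A\tmax B(\Hs)=\A\tmin B(\Hs)$. The algebras $C^*(F_n)$, $n\le\infty$, have the LP, and the LP passes to matrix algebras and finite direct sums. A unital separable algebra has the LP if its identity map is a point-norm limit of maps that factor by u.c.p.\ maps through algebras with the LP.
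\end{lemma}

The next lemma is the scaling element argument of Blackadar and Cuntz \cite{BC}; compare \cite[Proposition 2.7]{PR}.

\begin{lemma}
Suppose $h$ is a self-adjoint element of a unital C$^*$-algebra, $a<b$, and every representation $\theta$ with $\theta(h)\ge a$ satisfies $\theta(h)\ge b$. If the closed ideal $\I$ generated by $(b-h)_+$ is nonzero, then $\I\otimes\mathcal O_\infty$ contains a nonzero projection.
\end{lemma}
\begin{proof}
By hypothesis, $g=(a-h)_+$ also generates $\I$. Choose continuous $f_0,f_1:\mathbb R\to[0,1]$ with $f_0=1$ on $(-\infty,a]$, $f_1f_0=f_0$, and $f_1=0$ on $[b,\infty)$. Since $f_1(h)\in\I$, the element $(f_1(h)-\frac12)_+$ is a finite sum of terms $z^*gz$. The same is then true of $f_0(h)$, say $f_0(h)=\sum_{j=1}^m z_j^*gz_j$.

Put $x=\sum_j g^{1/2}z_j\otimes s_j$. Then $x^*x=f_0(h)\otimes1$ and $(x^*x)x=x$, so $v=x+(1-x^*x)^{1/2}$ is an isometry. The projection $1-vv^*$ lies in $\I\otimes\mathcal O_\infty$. It is nonzero because $v^*(g\otimes s_{m+1})=0$.
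\end{proof}

\section{Maximal Tensor Products of MF Algebras}

\begin{definition}
A unital $*$-homomorphism $\kappa:\A\to\A_0$ has property (NP) if, for every unital C$^*$-algebra $\C$, the kernel of $\A\tmax\C\to\A_0\tmin\C$ contains no nonzero projection.
\end{definition}

Thus $\A$ has property (NP) when its identity map does, and a group $G$ has property (NP) when $\lambda:C^*(G)\to C_r^*(G)$ does.

\subsection{A sufficient condition}
Fix surjective $*$-homomorphisms $q:\F\to\A$ and $\kappa:\A\to\A_0$ such that $\kappa$ is injective on $q(\mathbb C[F_\infty])$. Such a $q$ exists both for the identity map of a unital separable algebra and for the regular representation of a countable group. Fix also a unital separable C$^*$-algebra $\B$.

Let $r\in\mathbb C[F_n]$ be positive in $\F$, with $\|q(r)\|\le1/4$. We regard a representation $\sigma$ of $\F$ with $\|\sigma(r)\|\le1$ as an approximate representation of $\A$. Let $\J$ be a closed ideal of $\F\tmax\B$ satisfying:
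\begin{enumerate}
\item[(J1)] The image of $\J$ in $\A_0\tmin\B$ is zero.
\item[(J2)] Suppose $\rho$ is a representation of $\B$ and $\sigma_t:\F\to\rho(\B)'$ is a point-norm continuous path of representations with $\|\sigma_t(r)\|\le1$. If $\sigma_0\times\rho$ vanishes on $\J$, so does $\sigma_1\times\rho$.
\end{enumerate}
Our aim is to show that property (NP) forces $\J$ to vanish in $\A\tmax\B$. We will encode $\J$ in one self-adjoint element to which Lemma 2.4 applies.

Put $\D=\B\otimes\mathcal K$, and let $\N$ be its multiplier algebra. Representations of $\D$ are extended to $\N$. A pair $(\sigma,\rho)$ of commuting representations of $\F$ and $\D$ is \emph{good} if $\|\sigma(r)\|\le1$ and $\sigma\times\rho$ vanishes on $\J\otimes\mathcal K$. Every representation of $\D$ is an amplification of one of $\B$, so (J2) applies to these pairs as well.

Let $S_k$ be the span of the words of length at most $k$ in $u_1^{\pm1},\ldots,u_n^{\pm1}$. Choose $\ell\ge1$ with $r\in S_\ell$. Let $\Omega$ be the set of positive functionals $\omega$ on $\F\tmax\D$ whose GNS pair is good and which satisfy
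\begin{equation}\label{barrier}
\sum_{j\ge0}\omega(x^*r^jx)\le2\,\omega(x^*x),\qquad\forall\ x\in S_{\ell+1}\otimes\D.
\end{equation}
This is a weak$^*$ closed convex cone. It is invariant under $\omega\mapsto\omega(b^*\,\cdot\,b)$ for $b\in\N$.

Condition \eqref{barrier} leaves room for perturbations near the cyclic vector. Indeed, for an operator $0\le R\le1$, a projection $P$ and $c>0$,
\begin{equation}\label{slack}
R+cP\le1\iff\sum_{j\ge0}\langle R^j\eta,\eta\rangle\le c^{-1}\|\eta\|^2\ \text{ whenever }P\eta=\eta.
\end{equation}
Both sides say that $\|(1-tR)^{-1/2}P\|^2\le c^{-1}$ for all $0<t<1$.

Let $e_0=1$, and let $e_1,\ldots,e_{2n}$ be the real and imaginary parts of $u_1,\ldots,u_n$. Let $V$ be the self-adjoint part of $S_1\otimes\D$. For $h=\sum e_k\otimes h_k\in V$, put $|h|=\max_k\|h_k\|$. Define
$$\mathcal P=\{h\in V:\ \omega(h)\ge0\ \text{ for all }\omega\in\Omega\}.$$
Then $b^*\mathcal Pb\subseteq\mathcal P$ for $b\in\N$. Operators $T_1,\ldots,T_n\in\rho(\D)'$ determine a unital self-adjoint linear map $T$ on $S_1$ with $T(u_i)=T_i$. We write $h(T)=\sum T(e_k)\rho(h_k)$.

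The first lemma is a separation theorem of the kind familiar from matrix convexity \cite{EW}.

\begin{lemma}
Suppose $0\le\epsilon\le1/2$, $\rho$ is a representation of $\D$ on a separable Hilbert space $\Hs$, and $T_1,\ldots,T_n\in\rho(\D)'$ satisfy $h(T)\ge-\epsilon$ for all $h\in\mathcal P$ with $|h|\le1$. Then there are $\omega\in\Omega$, with GNS pair $(\sigma,\rho_1)$ and cyclic vector $\xi_1$, and an isometry $X:\Hs\to\overline{\rho_1(\D)\xi_1}$ intertwining $\rho$ and $\rho_1$, such that
$$\|X^*\sigma(u_i)X-T_i\|\le5\epsilon,\qquad1\le i\le n.$$
\end{lemma}
\begin{proof}
Since $\D$ is stable and $\Hs$ is separable, $\rho$ has a cyclic vector $\xi$. On $V$, define a functional and a continuous seminorm by
\begin{align*}
\psi(h)&=\langle h(T)\xi,\xi\rangle,\\
\nu(h)&=\inf\{\langle\rho(d)\xi,\xi\rangle:\ d\in\D_+,\ -d\le h_k\le d\text{ for all }k\}.
\end{align*}
Given $h\in\mathcal P$ and such a $d$, apply the hypothesis to $(d+\gamma)^{-1/2}h(d+\gamma)^{-1/2}$ and let $\gamma\downarrow0$. This gives $\psi\ge-\epsilon\nu$ on $\mathcal P$. Therefore
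$$h\mapsto\inf_{g\in\mathcal P}\big(\epsilon\nu(h-g)+\psi(g)\big)$$
is finite and sublinear. By the Hahn--Banach theorem it dominates a linear functional $\chi$. We have $|\chi|\le\epsilon\nu$, and $\psi-\chi\ge0$ on $\mathcal P$.

A positive functional on $\F\tmax\D$ has the same norm as its restriction to $1\otimes\D$. Hence $\Omega|_V$ is weak$^*$ closed, by the Krein--\v Smulian theorem. The bipolar theorem now gives $\omega\in\Omega$ with $\omega|_V=\psi-\chi$. For $d\in\D$ and $0\le k\le2n$,
$$|\omega(e_k\otimes d^*d)-\langle T(e_k)\rho(d)\xi,\rho(d)\xi\rangle|\le\epsilon\|\rho(d)\xi\|^2.$$
Thus $Y\rho(d)\xi=\rho_1(d)\xi_1$ defines a bounded intertwiner with $\|Y^*Y-1\|\le\epsilon$ and $\|Y^*\sigma(u_i)Y-T_i\|\le2\epsilon$. The isometry $X=Y|Y|^{-1}$ is within $\epsilon$ of $Y$, and the estimate follows.
\end{proof}

Choose a dense sequence $h^{(1)},h^{(2)},\ldots$ in $\{h\in\mathcal P:|h|\le1\}$ in which every term occurs infinitely often. Choose isometries $t_j\in\N$ with $\sum t_jt_j^*=1$ strictly, and put
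$$\mathbf h=\sum_j t_jh^{(j)}t_j^*\in S_1\otimes\N.$$
For a finite dimensional space $W$, the norm and strict topologies on $W\otimes\N$ are taken coefficientwise. We use the same letter for an element of $S_k\otimes\N$ and for its images under $q$ and $\kappa q$.

Let $W_k=q(S_k)$ and $m=2\ell+2$. For $\epsilon>0$, let $\Sigma_\epsilon\subseteq W_{3m}\otimes\N$ be the cone of finite sums of elements
\begin{equation}\label{cone}
x^*gx,\qquad x\in W_m\otimes\N,\quad g\in\{1,\ \tfrac19-r^2\}\cup\{h^{(j)}+\epsilon:j\ge1\}.
\end{equation}

\begin{lemma}
For sufficiently small $\epsilon>0$, the element $\mathbf h$ lies in the strict closure of $\Sigma_\epsilon$.
\end{lemma}
\begin{proof}
Let $\mu$ be a strictly continuous hermitian functional on $W_{3m}\otimes\N$ that is nonnegative on $\Sigma_\epsilon$. We will find $\omega'\in\Omega$ that agrees with $\mu$ on $V$. Then $\mu(\mathbf h)=\sum_j\omega'(t_jh^{(j)}t_j^*)\ge0$, and the lemma follows from the Hahn--Banach theorem.

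Let $\Hs'$ be the Hilbert space obtained from $W_m\otimes\N$ with the form $\langle[x],[y]\rangle=\mu(y^*x)$. Let $\Hs$ be the closure of $[W_{m-1}\otimes\N]$ in $\Hs'$. Left multiplication gives a representation $\rho$ of $\N$ on $\Hs$. By strict continuity, $\rho|_\D$ is nondegenerate and $\Hs$ is separable.

Let $T_i\in\rho(\D)'$ be the compression to $\Hs$ of the isometry $[x]\mapsto[u_ix]$ from $\Hs$ into $\Hs'$. Since $\langle h(T)[x],[x]\rangle=\mu(x^*hx)$, Lemma 3.1 applies. It gives $\omega$, $\sigma$, $\rho_1$, $\xi_1$ and $X$. Let $\mathcal L_k$ be the closure of $(\sigma\times\rho_1)(S_k\otimes\D)\xi_1$, and let $P$ be the projection onto $\mathcal L_{\ell+1}$. Then $X\Hs\subseteq\mathcal L_0$. By \eqref{barrier} and \eqref{slack},
\begin{equation}\label{half}
\sigma(r)\le1-\tfrac12P.
\end{equation}

We now perturb $\sigma$ near $X\Hs$. Let $Q_i$ be the projection onto the closure of $\{[x]:\ x,u_ix\in W_{m-1}\otimes\N\}$. The intertwiners
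$$a_i=\sigma(u_i)XQ_i,\qquad b_i=XT_iQ_i$$
are partial isometries with initial projection $Q_i$ and ranges in $\mathcal L_1$. We have
$$(a_i-b_i)^*(a_i-b_i)=2\,\mathrm{Re}\,\big(Q_iT_i^*(T_i-X^*\sigma(u_i)X)Q_i\big),$$
so $\|a_i-b_i\|\le\delta:=\sqrt{10\epsilon}$. The operator
$$y_i=b_ia_i^*+(1-b_ib_i^*)(1-a_ia_i^*)$$
is within $2\delta$ of $1$, and satisfies $y_ia_i=b_i$ and $y_i^*b_i=a_i$. For small $\epsilon$, the unitary $z_i=y_i|y_i|^{-1}\in\rho_1(\D)'$ therefore satisfies $z_ia_i=b_i$ and $\|z_i-1\|\le4\delta$. It is the identity on $\mathcal L_1^\perp$.

For $0\le t\le1$, define $\sigma_t(u_i)=z_i^t\sigma(u_i)$ if $i\le n$, using the principal branch, and $\sigma_t(u_i)=\sigma(u_i)$ if $i>n$. The range of $\sigma_t(u_i^{\pm1})-\sigma(u_i^{\pm1})$ lies in $\mathcal L_2$. By telescoping, the self-adjoint operator $\sigma_t(r)-\sigma(r)$ has range in $\mathcal L_{\ell+1}$ and norm at most $4\delta\ell\|r\|_{\ell^1}$. Take $\epsilon$ so small that this is at most $1/4$; the choice depends only on $r$ and $\ell$. Then \eqref{half} gives
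\begin{equation}\label{quarter}
0\le\sigma_t(r)\le1-\tfrac14P.
\end{equation}
By (J2), the pair $(\sigma_1,\rho_1)$ is good.

By construction, $\sigma_1(u_i)X[x]=X[u_ix]$ whenever $x,u_ix\in W_{m-1}\otimes\N$. Hence
$$(\sigma_1\times\rho_1)(x)X[1]=X[x],\qquad\forall\ x\in S_{2\ell+1}\otimes\N.$$
So the vector functional $\omega'$ of $\sigma_1\times\rho_1$ at $X[1]$ agrees with $\mu$ on $V$.

It remains to verify \eqref{barrier} for $\omega'$. Let $x\in S_{\ell+1}\otimes\D$, $\eta=X[x]$ and $R=\sigma_1(r)$. Then $R\eta=X[rx]$ lies in the range of $P$, and $\|R\eta\|\le\frac13\|\eta\|$ by \eqref{cone}. Using \eqref{quarter} and \eqref{slack},
$$\sum_{j\ge0}\langle R^j\eta,\eta\rangle=\|\eta\|^2+\langle R\eta,\eta\rangle+\sum_{j\ge0}\langle R^jR\eta,R\eta\rangle\le\Big(1+\frac13+\frac49\Big)\|\eta\|^2.$$
The constant is less than $2$, so $\omega'\in\Omega$.
\end{proof}

We fix such an $\epsilon$. The next step replaces strict approximation by norm approximation.

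\begin{lemma}
The image of $\mathbf h$ in $\A_0\tmin\N$ is positive. Every representation $\theta$ of $\A\tmax\N$ with $\theta(\mathbf h)\ge-\epsilon$ satisfies $\theta(\mathbf h)\ge0$.
\end{lemma}
\begin{proof}
By (J1) and $\|q(r)\|\le1/4$, every positive functional on $\A_0\tmin\D$ pulls back to an element of $\Omega$. Thus each $h^{(j)}$, and hence $\mathbf h$, is positive in $\A_0\tmin\N$. In particular, every $g$ in \eqref{cone} is at least $c=\min(\epsilon,\frac19-\frac1{16})$ in that algebra.

Let $\varphi$ be a faithful state of $\A_0$, and put $E=\varphi\kappa\otimes id_\N$. Since $\kappa$ is injective on $W_m$, this space has a basis $(w_a)$ that is orthonormal for $\varphi\kappa$. For $x=\sum w_a\otimes x_a$,
\begin{equation}\label{bound}
E(x^*gx)\ge c\sum_a x_a^*x_a.
\end{equation}

Let $\gamma>0$. Using a quasicentral approximate unit \cite{Ar}, choose $f_k\in\D_+$ such that $\sum f_k^2=1$ strictly and $\sum f_k\mathbf hf_k$ is within $\gamma$ of $\mathbf h$. By Lemma 3.2 there are $d_k\in\Sigma_\epsilon$ with $\|f_k(d_k-\mathbf h)f_k\|\le2^{-k}\gamma$. The series $d=\sum_{k\ge1}f_kd_kf_k$ converges strictly, with bounded partial sums, and $\|d-\mathbf h\|\le2\gamma$.

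Write this series as $\sum_\alpha x_\alpha^*g_\alpha x_\alpha$, with terms as in \eqref{cone} grouped in finite blocks. By \eqref{bound}, each series $\sum_\alpha x_{\alpha,a}^*x_{\alpha,a}$ converges strictly. It follows that $\sum t_{j(\alpha)}x_\alpha$ converges strictly over any set of indices on which $\alpha\mapsto j(\alpha)$ is injective.

Apply this separately to the three kinds of terms in \eqref{cone}. For the third kind, choose $j(\alpha)$ with $g_\alpha=h^{(j(\alpha))}+\epsilon$. This can be done injectively because every $h^{(j)}$ is repeated infinitely often. We obtain $x,y,z\in W_m\otimes\N$ with
$$d=x^*x+y^*(\tfrac19-r^2)y+z^*(\mathbf h+\epsilon)z.$$
This is an identity in the algebraic tensor product, so $\theta(d)\ge0$. Now let $\gamma\to0$.
\end{proof}

\begin{proposition}
If $\kappa$ has property (NP), then the image of $\J$ in $\A\tmax\B$ is zero.
\end{proposition}
\begin{proof}
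Suppose $\mathbf h$ is not positive in $\A\tmax\N$. Then Lemmas 3.3 and 2.4 give a nonzero projection in the kernel of
$$\A\tmax(\N\otimes\mathcal O_\infty)\to\A_0\tmin(\N\otimes\mathcal O_\infty),$$
contrary to (NP). Hence $\mathbf h$ is positive, and so is each $h^{(j)}=t_j^*\mathbf ht_j$.

Let $\pi\times\rho$ be a faithful representation of $\A\tmax\D$ on a separable space. Apply Lemma 3.1 with $\epsilon=0$ and $T_i=\pi q(u_i)$. Since the $T_i$ are unitary, we get a good pair $(\sigma,\rho_1)$ with $\sigma(u_i)X=X\pi q(u_i)$ for $i\le n$.

For $i>n$, join $\sigma(u_i)$ to $X\pi q(u_i)X^*+1-XX^*$ by a path of unitaries in the von Neumann algebra $\rho_1(\D)'$. This does not change $\sigma(r)$. By (J2), the resulting pair is good. It contains $(\pi q,\rho)$ as a subrepresentation, which proves the proposition.
\end{proof}

We can now prove the first main result.

\begin{theorem}
Suppose $\kappa:\A\to\A_0$ is as above and has property (NP), and $\B$ is unital and separable.
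\begin{enumerate}
\item A C$^*$-subalgebra $\E$ of $\A\tmax\B$ is MF if the map $\E\to\A_0\tmin\B$ factors through an MF algebra.
\item If $\kappa$ factors through an MF algebra and $\B$ is MF, then $\A\tmax\B$ is MF.
\end{enumerate}
In particular, if $\A$ and $\B$ are MF and $\A$ has property (NP), then $\A\tmax\B$ is MF.
\end{theorem}
\begin{proof}
(1) Let $\G$ be the universal C$^*$-algebra of a sequence of contractions. Choose a surjection $\phi:\G\to\E$, and lift it to a $*$-homomorphism $\tilde\phi:\G\to\F\tmax\B$. We claim that $\I_s\subseteq\ker\phi$ for every $s\in\ker\phi$, where $\I_s$ is the ideal of Lemma 2.2.

The element $\tilde\phi(s)$ is within $1/2$ of a sum $\sum_{j=1}^k a_j\otimes b_j$ with $a_j\in\ker q$ and $\|b_j\|\le1$. Choose a positive $r\in\mathbb C[F_\infty]$ within $1/4$ of $8k^2\sum a_j^*a_j$. Then $\|q(r)\|\le1/4$. If $\|\sigma(r)\|\le1$, then $\|\sigma(a_j)\|\le1/(2k)$, and so $\|(\sigma\times\rho)\tilde\phi(s)\|\le1$ for every $\rho$ commuting with $\sigma$.

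By Lemma 2.2, the ideal $\J$ generated by $\tilde\phi(\I_s)$ therefore satisfies (J2). It satisfies (J1) because $\G\to\A_0\tmin\B$ factors through an MF algebra in which $s$ becomes zero. Proposition 3.1 proves the claim.

Let $s$ be strictly positive in $\ker\phi$. The ideals $\I_{ks}$, $k\ge1$, increase and lie in $\ker\phi$, and $\mathrm{dist}(s,\I_{ks})\le1/k$. So their union is dense in $\ker\phi$, and $\E=\varinjlim\G/\I_{ks}$ is MF.

(2) By Lemma 2.1, part (1) applies to $\E=\A\tmax\B$.
\end{proof}

\begin{corollary}
A unital separable C$^*$-algebra $\A$ has property (NP) if and only if, for every unital separable $\B$, each C$^*$-subalgebra of $\A\tmax\B$ with MF image in $\A\tmin\B$ is MF.
\end{corollary}
\begin{proof}
One direction is Theorem 3.1. Conversely, suppose a nonzero projection $p\in\A\tmax\C$ vanishes in $\A\tmin\C$. We may take $\C$ separable. For $\B=\C\otimes\mathcal O_2$, the subalgebra $p\otimes\mathcal O_2$ has image zero and is not MF.
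\end{proof}

\subsection{The converse}
The algebra $\B$ in the last proof is not MF. The following lemma replaces it by a subalgebra of $\F$.

\begin{lemma}
Suppose $\A$ and $\C\subseteq B(\Hs)$ are unital C$^*$-algebras, and a nonzero projection $p\in\A\tmax\C$ vanishes in $\A\tmax B(\Hs)$.
\begin{enumerate}
\item There is a unital C$^*$-subalgebra $\B\subseteq\F$ such that $\A\tmax\B$ contains a proper isometry.
\item If $\C$ is separable and has the LP, there is a unital C$^*$-subalgebra $\B\subseteq\F$ with the LP such that the kernel of $\A\tmax\B\to\A\tmin\B$ contains a nonzero projection.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\C$ is separable. Choose a separable $\mathcal W$ with $\C\subseteq\mathcal W\subseteq B(\Hs)$ such that $p$ vanishes in $\A\tmax\mathcal W$. Let $\pi:\F\to\mathcal W$ be a surjection with kernel $\I$, and put $\B=\pi^{-1}(\C)$. The diagram
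$$\begin{array}{ccccccccc}
0&\to&\A\tmax\I&\to&\A\tmax\B&\to&\A\tmax\C&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&\A\tmax\I&\to&\A\tmax\F&\to&\A\tmax\mathcal W&\to&0
\end{array}$$
has exact rows. Hence the kernel of the middle arrow is isomorphic to the kernel of the right arrow, which contains $p$.

For (1), apply this construction to $\C\otimes\mathcal O_2$ and $p\otimes1$. The kernel then contains an infinite projection, so $\A\tmax\B$ contains a proper isometry.

For (2), the kernel of the middle arrow vanishes in $\A\tmin\B\subseteq\A\tmin\F$. It remains to show that $\B$ has the LP. Let $\psi:\C\to\B$ be a u.c.p.\ section of $\pi$, and let $(f_k)$ be an approximate unit of $\I$ that is quasicentral in $\F$. The u.c.p.\ maps
$$\F\oplus\C\to\B,\qquad(x,c)\mapsto f_k^{1/2}xf_k^{1/2}+(1-f_k)^{1/2}\psi(c)(1-f_k)^{1/2},$$
send $(b,\pi(b))$ to a sequence converging to $b$, for each $b\in\B$. Now use Lemma 2.3.
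\end{proof}

\begin{theorem}
Suppose $\A$ is a unital MF algebra with the LLP. Then the following are equivalent:
\begin{enumerate}
\item $\A\tmax\B$ is MF for every unital MF algebra $\B$;
\item $\A\tmax\B$ contains no proper isometry, for every unital $\B\subseteq C^*(F_2)$;
\item $\A$ has property (NP).
\end{enumerate}
\end{theorem}
\begin{proof}
Subalgebras of $C^*(F_2)$ are MF, so (1) implies (2). By Lemma 2.3, a projection of $\A\tmax\C$ that vanishes in $\A\tmin\C$ also vanishes in $\A\tmax B(\Hs)$, where $\C\subseteq B(\Hs)$. So (2) implies (3) by Lemma 3.4. Theorem 3.1 shows that (3) implies (1).
\end{proof}

\subsection{The lifting property is not sufficient}
We use two known results. There is a separable II$_1$ factor that does not embed into an ultrapower $\mathcal R^\omega$ of the hyperfinite II$_1$ factor \cite{JNVWY}. Every separable II$_1$ factor embeds into a II$_1$ factor generated by a unitary representation of a countable group with property (T) \cite[Theorem A]{CDI}.

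We may therefore fix a group $\Gamma$ with property (T), with generators $g_1,\ldots,g_n$, and a representation $g_i\mapsto c_i$ that generates a II$_1$ factor $(\M,\tau)$ not embeddable into $\mathcal R^\omega$. For a tuple $v=(v_1,\ldots,v_n)$ of unitaries in a C$^*$-algebra $\E$, put
$$\Delta(v)=\sum_{i=1}^n|v_i\otimes1-1\otimes c_i|^2\in\E\tmax\M.$$

\begin{lemma}
There is $\epsilon_1>0$ such that $\Delta(w)\ge\epsilon_1$ in $B(\Hs)\tmax\M$ for every tuple $w$ of unitaries on any Hilbert space $\Hs$.
\end{lemma}
\begin{proof}
Otherwise a direct sum gives a tuple $w$ and a state $f$ with $f(\Delta(w))=0$. Its GNS vector satisfies $w_i\xi=c_i\xi$ and $w_i^*\xi=c_i^*\xi$. Hence $f|_{B(\Hs)}$ is invariant under each $\mathrm{Ad}\,w_i$, and $f|_\M$ is invariant under each $\mathrm{Ad}\,c_i$.

By Day's convexity argument, $f|_\M$ is a weak$^*$ limit of normal states that are almost $\Gamma$-invariant in norm. Their square roots in $L^2(\M)$ are almost invariant, by the Powers--St{\o}rmer inequality. By property (T) they approach the space of invariant vectors, which is $\mathbb C1$. Thus $f|_\M=\tau$.

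The value of $f$ on a word in the $w_i^{\pm1}$ is therefore the value of $\tau$ on the reversed word in the $c_i^{\pm1}$. So $f$ restricts to an amenable trace on $C^*(w_1,\ldots,w_n)$ whose GNS von Neumann algebra is $\M^{op}$. By \cite[Theorem 6.2.7]{BO}, $\M^{op}$ embeds into $\mathcal R^\omega$. Then so does $\M$, a contradiction.
\end{proof}

For a representation $\theta$ of $C^*(F_n)\tmax\M$ and a tuple $v$ of unitaries in $M_k(C^*(F_n))$, let $e_\theta(v)$ be the least point in the spectrum of $(id_k\otimes\theta)(\Delta(v))$. Write $u=(u_1,\ldots,u_n)$. The next lemma says that one fixed substitution improves every good approximate solution of the equations $u_i\xi=c_i\xi$.

\begin{lemma}
For every sufficiently small $\epsilon>0$, there are $k$ and a tuple $v$ of unitaries in $M_k(C^*(F_n))$ such that, for all $\theta$,
$$e_\theta(u)\le2\epsilon\quad\Longrightarrow\quad e_\theta(v)<\epsilon.$$
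\end{lemma}
\begin{proof}
Let $Z$ be the weak$^*$ compact set of states $f$ of $C^*(F_n)\tmax\M$ with $f(\Delta(u))\le2\epsilon$. Fix $f\in Z$, with GNS representation $\theta_f$ on $\Hs$ and cyclic vector $\xi$. We omit $\theta_f$ from the notation for operators. Let $\mathcal Q$ be the commutant of $C^*(F_n)$ on $\Hs$; it contains the $c_i$.

The vectors $\xi$ and $u_i\xi$ induce the same state $\omega$ on $\mathcal Q$. Hence $\|\omega\circ\mathrm{Ad}\,c_i-\omega\|\le2\sqrt{2\epsilon}$. By the Powers--St{\o}rmer inequality in the standard form of $\mathcal Q$, the vector $\omega^{1/2}$ is almost invariant under conjugation by the $c_i$. If $\epsilon$ is small in terms of a Kazhdan constant of $\Gamma$, there is an invariant unit vector. It defines a normal state of $\mathcal Q$ that is invariant under each $\mathrm{Ad}\,c_i$.

Represent this state by a vector $\eta\in\Hs\otimes\ell^2$. Then $\eta$ and $c_i\eta$ induce the same state on $\mathcal Q\otimes1$. So there are partial isometries $w_i\in\mathcal Q'\,\overline\otimes\,B(\ell^2)$ with $w_i\eta=c_i\eta$. By Kaplansky's density theorem, there are $l$, contractions $a_i\in M_l(C^*(F_n))$ and a unit vector $\eta'\in\Hs^l$ with each $\langle a_i\eta',c_i\eta'\rangle$ arbitrarily close to $1$. The unitaries
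$$v_i=\begin{pmatrix}a_i&(1-a_ia_i^*)^{1/2}\\(1-a_i^*a_i)^{1/2}&-a_i^*\end{pmatrix}$$
then satisfy $e_{\theta_f}(v)<\epsilon$, as the vector $\eta'\oplus0$ shows.

For fixed $v$, the inequality $e_{\theta_f}(v)<\epsilon$ means that $f(y^*(\Delta(v)-\epsilon)y)<0$ for some column $y$ over $C^*(F_n)\tmax\M$. This is an open condition on $f$. By compactness, finitely many tuples serve for all $f\in Z$. Let $v$ be their direct sum. If $e_\theta(u)\le2\epsilon$, then some $f\in Z$ factors through $\theta$, and $e_\theta(v)\le e_{\theta_f}(v)<\epsilon$.
\end{proof}

\begin{theorem}
There are unital C$^*$-subalgebras $\A,\B$ of $C^*(F_2)$ such that $\A$ has the LP and $\A\tmax\B$ contains a proper isometry. In particular, $\A$ and $\B$ are residually finite dimensional, and $\A\tmax\B$ is not MF.
\end{theorem}
\begin{proof}
Choose $\epsilon\le\epsilon_1/2$ and $v$ as in Lemma 3.6. Replacing $v_i$ by $u_i\oplus v_i$, we may assume that $k\ge2$ and that the homomorphism
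$$\Phi:C^*(F_n)\to M_k(C^*(F_n)),\qquad\Phi(u_i)=v_i,$$
satisfies $\Phi(a)_{11}=a$. We first enlarge $C^*(F_n)$ so that this substitution becomes inner.

Define a unital endomorphism of $\E=C^*(F_n)\otimes\mathcal O_k$ by
$$\beta(a\otimes x)=\sum_{i,j=1}^k\Phi(a)_{ij}\otimes s_ixs_j^*.$$
It has the u.c.p.\ left inverse $y\mapsto s_1^*ys_1$. Let $\E_\infty=\varinjlim(\E,\beta)$, with $\E$ as its first term. Then $\beta$ extends to an automorphism $\alpha$ of $\E_\infty$. Put
$$\A_1=\E_\infty\rtimes_\alpha\mathbb Z.$$

We apply Lemma 2.3 three times. Since $\mathcal O_k$ is nuclear, $\E$ has the LP. Powers of the left inverse of $\beta$ give u.c.p.\ retractions of $\E_\infty$ onto the terms of the inductive system, so $\E_\infty$ has the LP. Finally, F{\o}lner sets give approximate u.c.p.\ factorizations of the identity of $\A_1$ through matrix algebras over $\E_\infty$ \cite[Section 4.2]{BO}. So $\A_1$ has the LP.

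Let $\theta$ be a representation of $\A_1\tmax\M$. The elements $\Delta(u)$ and $\Delta(\alpha(u))$ are unitarily equivalent. Also $\Delta(\alpha(u))=S\Delta(v)S^*$, where $S=(s_1,\ldots,s_k)$ is a unitary row. Hence $e_\theta(u)=e_\theta(v)$. By Lemma 3.6,
$$\theta(\Delta(u))\ge\epsilon\quad\Longrightarrow\quad\theta(\Delta(u))\ge2\epsilon.$$

There is a u.c.p.\ retraction of $\A_1$ onto $C^*(F_n)$, so $C^*(F_n)\tmax\M$ embeds into $\A_1\tmax\M$. Letting $u_i$ act on $L^2(\M)$ as right multiplication by $c_i$, we see that $0$ is in the spectrum of $\Delta(u)$. Thus $(2\epsilon-\Delta(u))_+\ne0$. If $\A_1\subseteq B(\Hs)$, this element vanishes in $B(\Hs)\tmax\M$ by Lemma 3.5.

Lemma 2.4 now gives a nonzero projection in $\A_1\tmax(\M\otimes\mathcal O_\infty)$ that vanishes in $B(\Hs)\tmax(\M\otimes\mathcal O_\infty)$. Apply Lemma 3.4(2), with $\A_1$ in the role of $\C$. We get a unital $\A\subseteq\F$ that has the LP and fails property (NP). Theorem 3.2 then provides $\B$.
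\end{proof}

\section{Group C$^*$-algebras and Crossed Products}

In this section $G$ is a countable discrete group, and $u_g$ denotes the canonical unitaries of $C^*(G)$ or $C_r^*(G)$.

\subsection{Exact groups}
We begin with a tensor power argument, as in \cite{CDE} and \cite[Proposition 3.7]{Da}.

\begin{lemma}
If $G$ is an MF group, then $\lambda:C^*(G)\to C_r^*(G)$ factors through an MF algebra.
\end{lemma}
\begin{proof}
Let $\I$ be the intersection of the kernels of all homomorphisms from $C^*(G)$ into MF algebras. Then $C^*(G)/\I$ is MF. Regard its states as positive definite functions on $G$. They form a closed convex set containing $1$, and this set is closed under products by Lemma 2.1.

For each $g\ne e$, the set contains a function $\varphi$ with $\varphi(g)\ne1$. Then $|(1+\varphi(g))/2|<1$. Suitable products of the functions $(1+\varphi)/2$ converge pointwise to $\delta_e$. So the canonical trace vanishes on $\I$, and $\lambda(\I)=0$.
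\end{proof}

\begin{theorem}
Consider the following conditions:
\begin{enumerate}
\item $G$ is an MF group with property (NP);
\item $C^*(G)\tmax\B$ is MF for every unital MF algebra $\B$;
\item $G$ is an MF group, and $C^*(G)\tmax\B$ contains no proper isometry, for every unital $\B\subseteq C^*(F_2)$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $G$ is exact, the three conditions are equivalent.
\end{theorem}
\begin{proof}
Lemma 4.1 and Theorem 3.1 give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

Suppose $G$ is exact, $\C\subseteq B(\Hs)$, and a nonzero projection $p\in C^*(G)\tmax\C$ vanishes in $C_r^*(G)\tmin\C$. Put $\C'=\C\tmin C_r^*(G)$, and define
$$\iota:C^*(G)\tmax\C\to C^*(G)\tmax\C',\qquad\iota(u_g\otimes c)=u_g\otimes(c\otimes\lambda_g).$$
This map is injective. Indeed, given a representation $\pi\times\rho$ of its domain, let $\C'$ act by $\rho\otimes\lambda$, and let $G$ act by the tensor product of $\pi$ and the right regular representation. On the vectors $\xi\otimes\delta_e$ we recover $\pi\times\rho$.

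In $C^*(G)\tmax B(\Hs\otimes\ell^2(G))$, the unitaries $\iota(u_g\otimes1)$ and the algebra $\ell^\infty(G)$ form a covariant pair commuting with $\C$. So the map induced by $\iota$ into this algebra factors through $(\ell^\infty(G)\rtimes G)\tmax\C$. Since $G$ is exact, $\ell^\infty(G)\rtimes G$ is nuclear and equals the reduced crossed product \cite[Sections 4.3 and 5.1]{BO}. The map therefore factors through $C_r^*(G)\tmin\C$, and sends $p$ to zero. By Lemma 3.4 applied to $\iota(p)$, condition (3) fails.
\end{proof}

\begin{corollary}
Suppose $G$ has property (NP) and acts on a unital separable C$^*$-algebra $\B$. If the reduced crossed product $\B\rtimes_rG$ is MF, so is the full crossed product $\B\rtimes G$.
\end{corollary}
\begin{proof}
The map $bu_g\mapsto u_g\otimes bu_g$ embeds $\B\rtimes G$ into $C^*(G)\tmax(\B\rtimes G)$, since the trivial representation gives a left inverse. By Fell's absorption principle, its image in $C_r^*(G)\tmin(\B\rtimes G)$ is isomorphic to $\B\rtimes_rG$. Apply Theorem 3.1.
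\end{proof}

\subsection{Groups with the Haagerup property}
A countable group has the Haagerup property if normalized positive definite functions vanishing at infinity converge pointwise to $1$; see \cite{CCJJV}.

\begin{lemma}
Suppose $H$ is an amenable normal subgroup of $G$, and $Q=G/H$ has the Haagerup property. Then both the group $G$ and the algebra $C_r^*(G)$ have property (NP).
\end{lemma}
\begin{proof}
Let $\A$ be $C^*(G)$ or $C_r^*(G)$, and put $\E=\A\tmax\C$. Suppose a nonzero projection $p\in\E$ vanishes in $C_r^*(G)\tmin\C$. Let $\theta$ be a faithful representation of $\E$.

For a unitary representation $\pi$ of $Q$, the formula $u_g\otimes c\mapsto\theta(u_g\otimes c)\otimes\pi(gH)$ defines a representation $\theta\otimes\pi$ of $\E$; in the reduced case this uses Fell's principle. Hence a matrix coefficient $\phi$ of $\pi$ between unit vectors defines a contraction on $\E$ by
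$$M_\phi(u_g\otimes c)=\phi(gH)\,u_g\otimes c.$$
Write $y_s=M_{\delta_s}(y)$ for $s\in Q$. Since $H$ is amenable, $\lambda_Q$ is weakly contained in $\lambda_G$. So $\theta\otimes\lambda_Q$ factors through $C_r^*(G)\tmin\C$, and $p_s=0$ for every $s$. We will obtain incompatible lower and upper bounds for $\|M_\phi(p)\|$.

For a finite sum $y=\sum u_g\otimes c_g$, let $\|y\|_1=\sum\|c_g\|$. Put $\delta=1/100$, and choose a self-adjoint finite sum $x$ with $\|x-p\|\le\delta$. We may replace $p$ by the spectral projection of $x$ for $[\frac12,\infty)$, which has the same properties. The polynomials
$$f_k(t)=\sum_{j=k}^{2k-1}\binom{2k-1}{j}t^j(1-t)^{2k-1-j}$$
satisfy $f_k(t)+f_k(1-t)=1$, and $|f_k(t)|\le2^{-k}$ for $|t|\le\delta$. With $L=(1+2\|x\|_1)^2$, we get
\begin{equation}\label{poly}
\|f_k(x)-p\|\le2^{-k},\qquad\|f_k(x)\|_1\le L^k.
\end{equation}

Choose $\pi$ and a unit vector $\zeta$ such that $\varphi(s)=\langle\pi(s)\zeta,\zeta\rangle$ vanishes at infinity on $Q$, and $\|\pi(gH)\zeta-\zeta\|\le\delta/\|x\|_1$ on the support of $x$. Put $\theta_j=\theta\otimes\pi^{\otimes j}$ and $P_j=\theta_j(p)$. Starting from a unit vector $\xi_0=P_0\xi_0$, define $\xi_{j+1}=\theta_{j+1}(x)(\xi_j\otimes\zeta)$. Then
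$$\|\xi_{j+1}-P_j\xi_j\otimes\zeta\|\le2\delta\|\xi_j\|,\qquad\|(1-P_{j+1})\xi_{j+1}\|\le\delta\|\xi_j\|.$$
By induction, $\|\xi_m\|\le2\|P_m\xi_m\|$ and $\|P_m\xi_m\|\ge2^{-m}$.

The vector $\xi_m$ is a finite sum of vectors $\eta\otimes\pi(t_1)\zeta\otimes\cdots\otimes\pi(t_m)\zeta$, with $t_j\in Q$, whose norms add up to at most $\|x\|_1^m$. So some unit vector $\xi$ of this form satisfies $\|P_m\xi\|^2\ge L^{-m}$. Put
$$\phi(s)=\prod_{j=1}^m\varphi(t_j^{-1}st_j).$$
Since $\|P_m\xi\|^2=\langle\theta(M_\phi(p))\eta,\eta\rangle$, we have
\begin{equation}\label{lower}
\|M_\phi(p)\|\ge L^{-m}.
\end{equation}

Fix an integer $K$ with $2^K>L$. Let $N$ be the number of $s\in Q$ with $|\varphi(s)|>(2L)^{-K}$; it does not depend on $m$. Then $|\phi|\le(2L)^{-Km}$ outside a set of at most $mN$ points. Let $y=f_{Km}(x)$. Since $p_s=0$, \eqref{poly} gives $\|y_s\|\le2^{-Km}$ for every $s$, and $\sum_s\|y_s\|\le L^{Km}$. Therefore
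$$\|M_\phi(p)\|\le\|p-y\|+\sum_s|\phi(s)|\,\|y_s\|\le(2+mN)\,2^{-Km}.$$
For large $m$ this contradicts \eqref{lower}.
\end{proof}

Together with Theorems 3.1 and 4.1, this gives the following result. Its first assertion for $G=F_n$ is the theorem of Hadwin and Shen.

\begin{theorem}
Suppose $G/H$ has the Haagerup property for some amenable normal subgroup $H$, and $\B$ is a unital MF algebra. If $G$ is an MF group, then $C^*(G)\tmax\B$ is MF. If $C_r^*(G)$ is MF, then $C_r^*(G)\tmax\B$ is MF.
\end{theorem}

\begin{example}
For any field $K$, a countable subgroup $G$ of $GL_2(K)$ has the Haagerup property \cite{GHW}. It is locally residually finite, and hence MF. So $C^*(G)\tmax\B$ is MF for every unital MF algebra $\B$.
\end{example}

\begin{corollary}
Suppose $G$ is a lattice in a connected noncompact simple linear Lie group. Then $C^*(G)\tmax\B$ is MF for every unital MF algebra $\B$ if and only if $G$ does not have property (T).
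\end{corollary}
\begin{proof}
The group $G$ is infinite and residually finite. If it does not have property (T), the Lie group is locally isomorphic to $SO(n,1)$ or $SU(n,1)$, and $G$ has the Haagerup property \cite{CCJJV}. Then Theorem 4.2 applies.

If $G$ has property (T), let $p\in C^*(G)\tmax C_r^*(G)$ be the image of the Kazhdan projection under $u_g\mapsto u_g\otimes\lambda_g$. The right and left regular representations, with the vector $\delta_e$, show that $p\ne0$. The projection vanishes in $C^*(G)\tmax B(\ell^2(G))$, because an invariant vector would give an invariant mean on $\ell^\infty(G)$. Apply Lemma 3.4.
\end{proof}

\begin{corollary}
Suppose $n\ge2$ and $\B$ is a unital MF algebra. Then $C_r^*(F_n)\tmax\B$ is MF, and $Ext(C_r^*(F_n)\tmax\B)$ is not a group.
\end{corollary}
\begin{proof}
The algebra $C_r^*(F_n)$ is MF \cite{HT}, so Theorem 4.2 applies. The tensor product contains $C_r^*(F_n)$, which is not quasidiagonal by Rosenberg's theorem. A unital MF algebra whose extension semigroup is a group is quasidiagonal; see \cite[Lemmas 2.4 and 2.5]{HS}.
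\end{proof}

\end{document}
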